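\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}

\title{A short proof of well-posedness of the slip-inflow problem
for a steady compressible flow in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\bf Abstract}

We consider the steady barotropic Navier-Stokes system in a finite cylinder, with inhomogeneous
slip conditions for the velocity and a prescribed density at the inlet. We give a short proof of
Piasecki's theorem that data close to those of a constant flow produce a locally unique solution in
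$W^2_p\times W^1_p$, $p>3$. One substitution makes the linearized system triangular up to a
compact operator. One energy estimate then yields its solvability, the convergence of successive
approximations and the uniqueness. We also identify two compatibility conditions on the edges of
the cylinder. They are missing from the original statement, and no solution of this class
exists without them.

\section{Introduction}

In a steady viscous compressible flow the velocity obeys an elliptic system, while the density is
transported along streamlines and has to be prescribed where they enter the domain. Strong
solutions with homogeneous boundary data were constructed in the $L_p$ setting by Beir\~ao da Veiga
\cite{BdV} and by Novotn\'y and Padula \cite{NP}. For problems with inflow we refer to Valli and
Zaj\k{a}czkowski \cite{VZ} and to Kweon and Kellogg \cite{KK}.

Piasecki \cite{P} combined inflow with slip conditions in a three-dimensional cylinder and
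obtained existence and uniqueness near a constant flow. His linear theory passes through a boundary
value problem for the vorticity, an auxiliary Stokes problem, the Helmholtz decomposition, a
rot-div system and Galerkin approximations. Uniqueness is a separate argument.
Piasecki and Pokorn\'y \cite{PP} extended the scheme to heat-conducting fluids. Mucha and Piasecki
\cite{MP} treated Poiseuille type flows in Lagrangian type coordinates. There the iteration
contracts in the strong norm, at the price of commutator estimates, and the linear estimate again
rests on the vorticity and the Helmholtz decomposition. Yang \cite{Y} used similar coordinates in a
plane channel. The purpose of this paper is to prove the theorem of \cite{P} without those
auxiliary problems, without weak solutions of the coupled system and without changing coordinates in
the momentum equation.

Let $\Omega=(0,L)\times\Omega_0$, where $\Omega_0\subset\mathbb{R}^2$ is a bounded domain. Its
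regularity is not specified in \cite{P}, and we take it smooth. The boundary $\Gamma$ consists of
the bases $\Gamma_{in}=\{0\}\times\Omega_0$ and $\Gamma_{out}=\{L\}\times\Omega_0$, the wall
$\Gamma_0=(0,L)\times\partial\Omega_0$, and two edges. We put
$\Sigma=\Gamma_{in}\cup\Gamma_{out}$. Let $n$ be the outer normal, $\D(v)$ the symmetric gradient,
and let the subscript $\tau$ denote the tangential part of a vector. With
$$
Av=-\mu\Delta v-(\mu+\nu)\nabla\dv v,\qquad Bv=\big(2\mu\D(v)n+fv\big)_\tau,
$$
the problem for the velocity $v$ and the density $\rho$ is
\begin{equation}\label{main_system}
\begin{array}{ll}
\rho\, v\cdot\nabla v+Av+\nabla\pi(\rho)=0,\qquad \dv(\rho v)=0 & \mbox{in }\Omega,\\
Bv=b,\qquad v\cdot n=d & \mbox{on }\Gamma,\\
\rho=\rho_{in} & \mbox{on }\Gamma_{in}.
\end{array}
\end{equation}
Here $b=b_1\tau_1+b_2\tau_2$ is a tangent field and $d=0$ on $\Gamma_0$. On the viscosities, the
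friction coefficient and the pressure we assume
\begin{equation}\label{hyp}
\mu>0,\qquad \mu+2\nu>0,\qquad f\geq\tfrac12,\qquad \pi\in C^1,\qquad \gamma:=\pi'(1)\geq0.
\end{equation}
The signs of $\mu$ and $\gamma$ are tacit in \cite{P}, where they are used in the energy estimate.

We omit $\Omega$ from the names of function spaces, and $v^{(i)}$ is the $i$-th component of $v$.
As in \cite{P}, a Sobolev norm on $\Gamma$ is the sum of the norms on the three faces. The distance
of the data from those of the constant flow $\bar v=(1,0,0)$, $\bar\rho=1$ is
$$
D_0=\|b-f\bar v_\tau\|_{W^{1-1/p}_p(\Gamma)}+\|d-n^{(1)}\|_{W^{2-1/p}_p(\Gamma)}
+\|\rho_{in}-1\|_{W^1_p(\Gamma_{in})}.
$$
Throughout, $3<p<\infty$. Constants $c,C>0$ depend only on $\Omega,p,\mu,\nu,f,\pi$. The symbol
$E(r)$ stands for a constant which depends also on $r$ and tends to $0$ as $r\to0$.

The data cannot be arbitrary on the edges, because $W^2_p\subset C^1(\overline\Omega)$. At a point
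of an edge let $e=\pm\bar v$ be the outer normal of the base and $m$ that of the wall.
Differentiating $v\cdot m=0$ along the wall gives $m\cdot\partial_e v=0$, so
$2\,m\cdot\D(v)e=\partial_m(d|_\Sigma)$. The slip conditions on the two faces therefore force
\begin{equation}\label{comp}
b|_\Sigma\cdot m=\mu\,\partial_m(d|_\Sigma),\qquad
b|_{\Gamma_0}\cdot e=\mu\,\partial_m(d|_\Sigma)+f\,d|_\Sigma\qquad\mbox{on the edges.}
\end{equation}

\begin{tw}\label{main}
Let $p>3$ and assume (\ref{hyp}). There are $\delta,r_0,C>0$ such that, for all data satisfying
(\ref{comp}) and $D_0\leq\delta$, problem (\ref{main_system}) has a solution
$(v,\rho)\in W^2_p\times W^1_p$ with
\begin{equation}\label{est_main}
\|v-\bar v\|_{W^2_p}+\|\rho-\bar\rho\|_{W^1_p}\leq CD_0\leq r_0 .
\end{equation}
It is the only solution for which the left-hand side of (\ref{est_main}) is at most $r_0$.
\end{tw}

This is \cite[Theorem 1]{P}, with $f\geq\frac12$ in place of large $f$ and $\pi\in C^1$ in place
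of $\pi\in C^3$, except that (\ref{comp}) is not stated there. Without it the assertion is false.
Indeed, take the data of the constant flow and change $b$ on $\Gamma_{in}$ to $(0,\eta,0)$ with
$\eta\neq0$. Then $D_0=C|\eta|$, but the first condition in (\ref{comp}) fails. Since
(\ref{comp}) is necessary, Theorem \ref{main} covers all small data for which the conclusion can
hold.

We take $u=v-\bar v$ and $w=\log\rho$ as unknowns, and consider the linear system
\begin{equation}\label{lin}
\begin{array}{ll}
\partial_{x_1}u+Au+\gamma\nabla w=F,\qquad a\cdot\nabla w+\dv u=G & \mbox{in }\Omega,\\
Bu=g,\qquad u\cdot n=h & \mbox{on }\Gamma,\\
w=w_{in} & \mbox{on }\Gamma_{in}.
\end{array}
\end{equation}
For positive $\rho$, problem (\ref{main_system}) is (\ref{lin}) with
\begin{gather}
a=\bar v+u,\qquad F=F(u,w):=q(u,w)\cdot\nabla u-\nabla R(w),\qquad G=0,\label{nonlin}\\
g=b-f\bar v_\tau,\qquad h=d-n^{(1)},\qquad w_{in}=\log\rho_{in},\label{data}
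\end{gather}
where $q(u,w)=\bar v-e^w(\bar v+u)$ and $R(s)=\pi(e^s)-\gamma s$.

The difficulty in (\ref{lin}) is that the coupling terms $\nabla w$ and $\dv u$ are of top order.
We remove the first of them by the substitution
$$
u=z+\kappa\nabla\phi,\qquad \Delta\phi=w-\langle w\rangle,\quad \partial_n\phi=0,
\qquad \kappa=\frac{\gamma}{2\mu+\nu},
$$
where $\langle w\rangle$ is the mean value of $w$. The key point is that $B\nabla\phi$ contains no
second derivatives of $\phi$. So, up to compact terms, $z$ solves a Lam\'e system which does not
involve $w$, and $w$ then solves a transport equation.

The field $z$ is a version, for a domain with boundary, of the effective velocity used by Haspot
\cite{H} for the Cauchy problem. It is closely related to the effective viscous flux and to the
decomposition method of \cite{NP}. From \cite{P} we keep the energy estimate, the reflection in
the bases, and the iteration which is bounded in a strong norm and converges in a weak one. That
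such an estimate also gives uniqueness is noted in \cite{PP}. We parametrize streamlines by $x_1$ as
in \cite{MP,Y}. Edge compatibility conditions are used together with reflection for the
Stokes system in \cite{W}.

Section \ref{sec_apriori} contains three estimates. In Section \ref{sec_lin} we solve (\ref{lin})
by the Fredholm alternative. Section \ref{sec_seq} deals with the iteration, and Section
\ref{sec_proof} concludes the proof. We use no result of \cite{P}. The classical facts we need are
stated as (A1)--(A3) in the Appendix. The elliptic regularity results among them concern only a
smooth boundary.

\section{A priori bounds}\label{sec_apriori}

We work in the spaces
$$
X=\{u\in W^2_p:\ u\cdot n=0\mbox{ on }\Gamma_0\},\qquad \XX=X\times W^1_p,\qquad
V=\{u\in H^1:\ u\cdot n=0\mbox{ on }\Gamma\}.
$$
Let $\BB_r$ be the closed ball of radius $r$ about $0$ in $\XX$, and $V^*$ the dual of $V$.

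\begin{lem}\label{lem_F}
For small $r$ and $(u_1,w_1),(u_2,w_2)\in\BB_r$,
\begin{align*}
\|F(u_1,w_1)\|_{L_p}&\leq E(r)\,\|(u_1,w_1)\|_\XX,\\
\|F(u_1,w_1)-F(u_2,w_2)\|_{V^*}&\leq E(r)\,\|(u_1-u_2,w_1-w_2)\|_{H^1\times L_2}.
\end{align*}
\end{lem}

\begin{proof}
Put $q_i=q(u_i,w_i)$. Since $p>3$, we have $|u_i|+|\nabla u_i|+|w_i|+|q_i|\leq Cr$ pointwise.
Since $R'(0)=0$, we have $|R'(s)|\leq E(r)$ for $|s|\leq Cr$. This gives the first bound. The
difference in the second, tested with $\varphi\in V$, equals
$$
\int_\Omega\big[q_1\cdot\nabla(u_1-u_2)+(q_1-q_2)\cdot\nabla u_2\big]\cdot\varphi\,dx
+\int_\Omega\big[R(w_1)-R(w_2)\big]\dv\varphi\,dx .
$$
It remains to use $|q_1-q_2|\leq C(|u_1-u_2|+|w_1-w_2|)$ and
$|R(w_1)-R(w_2)|\leq E(r)|w_1-w_2|$.
\end{proof}

Let $B_0$ be the operator $B$ without friction on the bases: $B_0u=Bu$ on $\Gamma_0$ and
$B_0u=Bu-fu_\tau$ on $\Sigma$. For $u\in X\cap V$, Green's formula and Korn's inequality (A1) give
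\begin{equation}\label{korn}
\begin{split}
\int_\Omega Au\cdot u\,dx+\int_\Gamma B_0u\cdot u\,d\sigma
&=\int_\Omega\big(2\mu|\D(u)|^2+\nu(\dv u)^2\big)dx+f\int_{\Gamma_0}|u|^2d\sigma\\
&=:\EE(u)\geq c\,\|u\|_{H^1}^2 .
\end{split}
\end{equation}
Here we used $(\dv u)^2\leq3|\D(u)|^2$ and $2\mu+3\nu>0$, which follows from (\ref{hyp}).

We call a field $a\in X$ \emph{admissible} if $\|a-\bar v\|_{W^2_p}\leq\epsilon$. The number
$\epsilon>0$ is fixed in the next lemma, and is so small that $a^{(1)}\geq\frac12$.

\begin{lem}\label{lem_energy}
If $\epsilon$ is small enough and $a$ is admissible, then every solution $(u,w)\in\XX$ of
(\ref{lin}) with $g=0$, $h=0$, $w_{in}=0$ satisfies
$$
\|u\|_{H^1}+\|w\|_{L_2}\leq C\big(\|F\|_{V^*}+\|G\|_{L_2}\big).
$$
\end{lem}

\begin{proof}
We have $w=0$ on $\Gamma_{in}$ and $a\cdot n\geq0$ on the rest of $\Gamma$. Hence for smooth
$\theta\geq0$
\begin{equation}\label{weight}
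-\int_\Omega w^2\dv(\theta a)\,dx\leq\int_\Omega\theta\,a\cdot\nabla(w^2)\,dx
=2\int_\Omega\theta\,w\,(G-\dv u)\,dx .
\end{equation}
For $\theta=L-x_1$ and small $\epsilon$ we have $-\dv(\theta a)\geq\frac12$, so
\begin{equation}\label{wL2}
\|w\|_{L_2}\leq4L\,\|G-\dv u\|_{L_2}.
\end{equation}
Now multiply the momentum equation by $u$, and use (\ref{korn}) and then (\ref{weight}) with
$\theta=1$:
\begin{align*}
\EE(u)+\int_\Sigma\Big(f+\frac{n^{(1)}}2\Big)|u|^2d\sigma
&=\int_\Omega F\cdot u\,dx+\gamma\int_\Omega w\dv u\,dx\\
&\leq\|F\|_{V^*}\|u\|_{H^1}+\gamma\|w\|_{L_2}\|G\|_{L_2}+C\epsilon\|w\|_{L_2}^2 .
\end{align*}
As $f\geq\frac12$, the left-hand side is at least $c\|u\|_{H^1}^2$. We insert (\ref{wL2}), take
$\epsilon$ small and apply Young's inequality.
\end{proof}

The last estimate is the gain of one derivative on which the proof rests. Let
$Q=(\mathbb{R}/2L\mathbb{Z})\times\Omega_0$. This periodic cylinder has no edges, and the reflection
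$x_1\mapsto-x_1$ of $Q$ fixes both bases of $\Omega$. The words even and odd refer to this
reflection.

\begin{lem}\label{lem_K}
There is a bounded linear operator $K:W^1_p\to X$ such that $Kw\cdot n=0$ on $\Gamma$ and
$$
\dv Kw=w-\langle w\rangle,\qquad \kappa AKw=-\gamma\nabla w,\qquad
\|B_0Kw\|_{W^{1-1/p}_p(\Gamma)}\leq C\|w\|_{L_p}.
$$
\end{lem}

\begin{proof}
The even extension of $w-\langle w\rangle$ belongs to $W^1_p(Q)$. Let $\phi$ solve the Neumann
problem (A2) with this right-hand side, and put $Kw=\nabla\phi|_\Omega$. Then
$\|Kw\|_{W^{k+1}_p}\leq C\|w\|_{W^k_p}$ for $k=0,1$. By uniqueness $\phi$ is even, so
$\nabla\phi\cdot n=0$ on $\Sigma$ as well as on $\Gamma_0$. The two identities follow from
$\Delta\phi=w-\langle w\rangle$ and $A\nabla\phi=-(2\mu+\nu)\nabla\Delta\phi$. Differentiating
$\nabla\phi\cdot n=0$ along a tangent vector $\tau$, we obtain on each face
$$
\tau\cdot\D(Kw)n=\tau\cdot(\nabla^2\phi)\,n=-Kw\cdot\partial_\tau n .
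$$
Thus $B_0Kw$ is a smooth matrix times the trace of $Kw$, and its norm is at most
$C\|Kw\|_{W^1_p}\leq C\|w\|_{L_p}$.
\end{proof}

\section{Solution of the linear system}\label{sec_lin}

\subsection{The uncoupled equations}

Let $Y$ be the space of pairs $(g,h)\in W^{1-1/p}_p(\Gamma)\times W^{2-1/p}_p(\Gamma)$ such that
$g$ is tangent, $h=0$ on $\Gamma_0$, and (\ref{comp}) holds with $(g,h)$ in place of $(b,d)$. It is a
Banach space, since on each closed face $W^{1-1/p}_p$ embeds in the continuous functions. The
derivation of (\ref{comp}) shows that
\begin{equation}\label{inY}
(Bu,u\cdot n)\in Y\quad\mbox{and}\quad(B_0u,u\cdot n)\in Y\qquad\mbox{for all }u\in X.
\end{equation}
The friction on the bases plays no role here, because $u\cdot m=0$ on the edges.

\begin{lem}\label{lem_lame}
The map $z\mapsto(Az,B_0z,z\cdot n)$ is an isomorphism of $X$ onto $L_p\times Y$.
\end{lem}

\begin{proof}
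The map is bounded, and injective by (\ref{korn}). By the open mapping theorem it suffices to show
that it is onto. Let $F\in L_p$ and $(g,h)\in Y$. On the flat bases
\begin{equation}\label{flat}
B_0z=\mu\big(\partial_nz_\tau+\nabla_\tau(z\cdot n)\big).
\end{equation}
By (A3) there is $U\in W^2_p$ with $U=hn$ and $\mu\,\partial_nU=g-\mu\nabla_\tau h$ on $\Sigma$.
It satisfies the required conditions on $\Sigma$. So we look for $z=U+z'$, where $B_0z'=0$ and
$z'\cdot n=0$ on $\Sigma$, and
\begin{equation}\label{rest}
\begin{array}{ll}
Az'=F':=F-AU & \mbox{in }\Omega,\\
Bz'=g':=g-BU,\qquad z'\cdot n=h':=-U\cdot n & \mbox{on }\Gamma_0 .
\end{array}
\end{equation}
On the edges, the two conditions (\ref{comp}) give in turn
\begin{align*}
-\mu\,\partial_eh'&=\mu\,m\cdot\partial_eU=g|_\Sigma\cdot m-\mu\,\partial_m(h|_\Sigma)=0,\\
g'\cdot e&=g|_{\Gamma_0}\cdot e-\mu\,m\cdot\partial_eU-\mu\,\partial_m(h|_\Sigma)-f\,h|_\Sigma=0 .
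\end{align*}
Extend the first components of $F'$ and $g'$ oddly. Extend their other components, and $h'$,
evenly. Among the components of $g'$ and the first derivatives of $h'$, the odd ones are
$g'\cdot\bar v$ and $\partial_{x_1}h'$, and we have just seen that they vanish on the edges. By
(A3), the extended data belong to
$L_p(Q)\times W^{1-1/p}_p(\partial Q)\times W^{2-1/p}_p(\partial Q)$.

Now (A2) gives a solution $z'\in W^2_p(Q)$ of the extended problem (\ref{rest}). The problem is
invariant under the reflection, so by uniqueness the first component of $z'$ is odd and the others
are even. Since $z'$ is of class $C^1$, this gives $z'\cdot n=0$ and $\partial_nz'_\tau=0$ on
$\Sigma$. By (\ref{flat}), $B_0z'=0$ there.
\end{proof}

\begin{lem}\label{lem_trans}
Let $a$ be admissible, $H\in W^1_p$ and $w_{in}\in W^1_p(\Gamma_{in})$. There is a unique
$w\in W^1_p$ with $a\cdot\nabla w+\kappa w=H$ in $\Omega$ and $w=w_{in}$ on $\Gamma_{in}$. It
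satisfies
$$
\|w\|_{W^1_p}\leq C\big(\|H\|_{W^1_p}+\|w_{in}\|_{W^1_p(\Gamma_{in})}\big).
$$
\end{lem}

\begin{proof}
The field $\beta=(a^{(2)},a^{(3)})/a^{(1)}$ is Lipschitz, and $\beta(t,\cdot)$ is tangent to
$\partial\Omega_0$. Hence the flow defined by $\partial_t\xi=\beta(t,\xi)$, $\xi(0,y)=y$ preserves
$\partial\Omega_0$ and maps $\Omega_0$ onto itself for $0\leq t\leq L$. By Gronwall's inequality,
$\psi(t,y)=(t,\xi(t,y))$ is a bi-Lipschitz map of $\Omega$ onto itself, uniformly in $a$. So
composition with $\psi$ is an isomorphism of $W^1_p$, with uniform bounds, and the chain rule holds
\cite[Theorem 2.2.2]{Z}. Put $\alpha=(1/a^{(1)})\circ\psi$. For $W=w\circ\psi$ the problem
becomes $\partial_tW+\kappa\alpha W=\alpha\,(H\circ\psi)$, $W(0,\cdot)=w_{in}$. Its only
solution is
$$
W=\frac1M\Big(w_{in}+\int_0^tM\alpha\,(H\circ\psi)\,ds\Big),\qquad
M=\exp\int_0^t\kappa\alpha\,ds .
$$
The functions $\alpha$, $M$, $1/M$ are bounded and Lipschitz, uniformly in $a$, and integration in
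$t$ is a bounded operator on $W^1_p$. The estimate follows.
\end{proof}

\subsection{The coupled system}

\begin{lem}\label{lem_lin}
Let $a$ be admissible, $F\in L_p$, $G=0$, $(g,h)\in Y$ and $w_{in}\in W^1_p(\Gamma_{in})$. Then
(\ref{lin}) has a unique solution $(u,w)\in\XX$. With $C$ independent of $a$,
\begin{equation}\label{est_lin}
\|(u,w)\|_\XX\leq CN,\qquad N:=\|F\|_{L_p}+\|(g,h)\|_Y+\|w_{in}\|_{W^1_p(\Gamma_{in})}.
\end{equation}
\end{lem}

\begin{proof}
Given $(\tilde u,\tilde w)\in\XX$, we define $z$, $w$ and $u$, in this order, by
\begin{equation}\label{triang}
\begin{array}{l}
Az=F-\partial_{x_1}\tilde u,\qquad B_0z=g-(B-B_0)\tilde u-\kappa B_0K\tilde w,\qquad z\cdot n=h,\\[3pt]
a\cdot\nabla w+\kappa w=\kappa\langle\tilde w\rangle-\dv z,\qquad w|_{\Gamma_{in}}=w_{in},\\[3pt]
u=z+\kappa Kw .
\end{array}
\end{equation}
The pairs $((B-B_0)\tilde u,0)$ and $(B_0K\tilde w,0)$ belong to $Y$ by (\ref{inY}). So Lemmas
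\ref{lem_lame} and \ref{lem_trans} apply, and $T(\tilde u,\tilde w)=(u,w)$ is an affine map of $\XX$
into itself. By Lemma \ref{lem_K}, the relation $u=z+\kappa Kw$ implies
$$
Au+\gamma\nabla w=Az,\qquad \dv u=\dv z+\kappa w-\kappa\langle w\rangle,\qquad u\cdot n=z\cdot n,
$$
and also $Bu=B_0z+(B-B_0)u+\kappa B_0Kw$. Hence the solutions of (\ref{lin}) in $\XX$ are exactly
the fixed points of $T$. The operator $B-B_0$ contains no derivatives, so Lemmas
\ref{lem_K}--\ref{lem_trans} give, uniformly in $a$,
\begin{equation}\label{compact}
\|T(\tilde u,\tilde w)\|_\XX\leq C\big(N+\|\tilde u\|_{W^1_p}+\|\tilde w\|_{L_p}\big).
\end{equation}

The linear part $T_0$ of $T$ satisfies (\ref{compact}) with $N=0$. It is therefore compact, since
$\XX$ embeds compactly in $W^1_p\times L_p$. A fixed point of $T_0$ solves (\ref{lin}) with zero
data, and vanishes by Lemma \ref{lem_energy}. By the Fredholm alternative, $T$ has exactly one fixed
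point.

If (\ref{est_lin}) failed, there would be admissible fields $a_k$ and solutions with
$\|(u_k,w_k)\|_\XX=1$ and $N_k\to0$. Along a subsequence, $a_k$ converges weakly in $W^2_p$ and
uniformly to an admissible field $a$, while $(u_k,w_k)$ converges weakly in $\XX$ and strongly in
$W^1_p\times L_p$. The limit solves (\ref{lin}) with zero data, so it vanishes by Lemma
\ref{lem_energy}. Then (\ref{compact}) gives
$1\leq C(N_k+\|u_k\|_{W^1_p}+\|w_k\|_{L_p})\to0$, a contradiction.
\end{proof}

\section{Bounds on the approximating sequence}\label{sec_seq}

From now on $g,h,w_{in}$ are given by (\ref{data}). We have $(g,h)\in Y$, by (\ref{comp}) and by
(\ref{inY}) for $\bar v$. For small $D_0$ we also have $\rho_{in}\geq\frac12$ and
$\|(g,h)\|_Y+\|w_{in}\|_{W^1_p(\Gamma_{in})}\leq CD_0$.

For small $r\leq\epsilon$ and $(u,w)\in\BB_r$, let $\Phi(u,w)$ be the solution given by Lemma
\ref{lem_lin}, with $a$ and $F$ computed from $(u,w)$ by (\ref{nonlin}). The approximating sequence
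consists of the iterates $\Phi^k(0,0)$. It is controlled by the following lemma.

\begin{lem}\label{lem_contr}
There are $r,C_1>0$ such that, for small $D_0$ and $(u_1,w_1),(u_2,w_2)\in\BB_r$,
\begin{align}
\|\Phi(u_1,w_1)\|_\XX&\leq C_1D_0+\tfrac12\|(u_1,w_1)\|_\XX,\label{self}\\
\|\Phi(u_1,w_1)-\Phi(u_2,w_2)\|_{H^1\times L_2}
&\leq\tfrac12\|(u_1-u_2,w_1-w_2)\|_{H^1\times L_2}.\label{contr}
\end{align}
Moreover, $\Phi(\BB_r)\subset\BB_r$.
\end{lem}

\begin{proof}
For small $r$, Lemmas \ref{lem_F} and \ref{lem_lin} give (\ref{self}). So
$\Phi(\BB_r)\subset\BB_r$ as soon as $2C_1D_0\leq r$. Put $(U_i,W_i)=\Phi(u_i,w_i)$. The pair
$(U_1-U_2,W_1-W_2)$ solves (\ref{lin}) with zero boundary data and
$$
a=\bar v+u_1,\qquad F=F(u_1,w_1)-F(u_2,w_2),\qquad G=(u_2-u_1)\cdot\nabla W_2 .
$$
Here $\|G\|_{L_2}\leq\|u_1-u_2\|_{L_6}\|\nabla W_2\|_{L_3}\leq Cr\|u_1-u_2\|_{H^1}$. Lemmas
\ref{lem_F} and \ref{lem_energy} now give (\ref{contr}) with $E(r)$ in place of $\frac12$. We fix
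$r$ so that $E(r)\leq\frac12$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

{\bf Existence.} The ball $\BB_r$ is complete in the metric of $H^1\times L_2$. Indeed, a Cauchy
sequence has a subsequence converging weakly in $\XX$ to a point of $\BB_r$, and this point must be
its limit. By Lemma \ref{lem_contr} and Banach's theorem, $\Phi$ has exactly one fixed point
$(u,w)$ in $\BB_r$. Then $(v,\rho)=(\bar v+u,e^w)$ solves (\ref{main_system}). By (\ref{self}) we
have $\|(u,w)\|_\XX\leq2C_1D_0$. As $\|e^w-1\|_{W^1_p}\leq C\|w\|_{W^1_p}$ on $\BB_r$, the first
inequality in (\ref{est_main}) follows.

\medskip\noindent
{\bf Uniqueness.} Choose $r_0$ so small that
$\|v-\bar v\|_{W^2_p}+\|\rho-1\|_{W^1_p}\leq r_0$ implies $\rho\geq\frac12$ and
$\|v-\bar v\|_{W^2_p}+\|\log\rho\|_{W^1_p}\leq r$. For a solution of this size,
$(v-\bar v,\log\rho)$ lies in $\BB_r$ and is a fixed point of $\Phi$, so it equals $(u,w)$.
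Finally, we decrease $\delta$ so that $C\delta\leq r_0$. \hfill$\square$

\section{Appendix}

We state the classical facts used above.

\medskip\noindent
{\bf (A1) Korn's inequality.} For every vector field $u\in H^1$,
$$
\|u\|_{H^1}\leq C\big(\|\D(u)\|_{L_2}+\|u\|_{L_2(\Gamma_0)}\big).
$$
With $\|u\|_{L_2}$ as the last term, this is Korn's second inequality in a Lipschitz domain
\cite{N}. The form above follows by compactness, since a rigid motion vanishing on $\Gamma_0$ is
zero.

\medskip\noindent
{\bf (A2) Elliptic problems with a smooth boundary.} Let $k\in\{0,1\}$ and let $H\in W^k_p(Q)$ have
mean zero. The problem $\Delta\phi=H$ in $Q$, $\partial_n\phi=0$ on $\partial Q$ has a unique
solution $\phi\in W^{k+2}_p(Q)$ of mean zero, and
$\|\phi\|_{W^{k+2}_p(Q)}\leq C\|H\|_{W^k_p(Q)}$.

Let $F\in L_p(Q)$, let $g\in W^{1-1/p}_p(\partial Q)$ be tangent and let
$h\in W^{2-1/p}_p(\partial Q)$. The problem $Az=F$ in $Q$, $Bz=g$ and $z\cdot n=h$ on $\partial Q$
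has a unique solution $z\in W^2_p(Q)$.

Both statements belong to the standard theory of coercive elliptic problems. For the second,
coercivity is the inequality $\EE(u)\geq c\|u\|_{H^1}^2$ applied to the two halves of $Q$. The
Lax-Milgram lemma gives a unique weak solution, which is smooth for smooth data. The $L_p$ estimates
of Agmon, Douglis and Nirenberg \cite{ADN} are local, so they apply on $Q$, and general data are
reached by density.

\medskip\noindent
{\bf (A3) Traces and reflections} (see \cite[Sections 1.4 and 1.5]{G}). For
$g_0\in W^{2-1/p}_p(\Sigma)$ and $g_1\in W^{1-1/p}_p(\Sigma)$ there is $U\in W^2_p$ with $U=g_0$
and $\partial_nU=g_1$ on $\Sigma$. To obtain it, extend the data to the planes of the bases, use
the trace theorem in a half-space and cut off in $x_1$.

Let $1/p<s<1$; we use $s=1-1/p$. The even extension of a function from $W^s_p(\Gamma_0)$ belongs
to $W^s_p(\partial Q)$. If the function vanishes on the edges, the same is true of its extension by
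zero, and hence of its odd extension.

\medskip\noindent
{\bf Remark.} If $f$ is large, the condition $\mu+2\nu>0$ can be weakened to $2\mu+\nu>0$, which is
the condition in \cite{MP}. Only the coercivity of $\EE$ on fields with $u\cdot n=0$ needs a new
proof. Put $J=\int_{\Gamma_0}u\cdot(u\cdot\nabla n)\,d\sigma$, so that
$|J|\leq C(\Omega)\|u\|^2_{L_2(\Gamma_0)}$. Integrating $\dv(u\cdot\nabla u-u\dv u)$ gives
\begin{align*}
\|\nabla u\|_{L_2}^2&=\|\rot u\|_{L_2}^2+\|\dv u\|_{L_2}^2-J,\\
\EE(u)&=\mu\|\rot u\|_{L_2}^2+(2\mu+\nu)\|\dv u\|_{L_2}^2-2\mu J+f\|u\|_{L_2(\Gamma_0)}^2,
\end{align*}
and likewise on $Q$. For large $f$, coercivity follows from Poincar\'e's inequality.

\end{document}
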